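\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\QSym}{\operatorname{QSym}}
\newcommand{\dn}{\downarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\begin{document}
\title{Posets, Symmetry and Descents}
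\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley conjectured in 1972 that the quasi-symmetric function of a labeled poset is
symmetric only if the poset is a skew diagram.
We show that a counterexample must contain each of two five-element configurations,
and that its Hasse diagram must contain a cycle.
This proves the conjecture, for arbitrary labelings, for several infinite classes of posets
and for all posets with at most ten elements.
In these cases it determines which convex sets of permutations are fine.
The general conjecture is not settled.
\end{abstract}

\keywords{$P$-partitions, quasi-symmetric functions, fine sets, skew diagrams, descents}

\maketitle

\section{Introduction}\label{section:intro}

\subsection{Overview}\
\medskip

Adin and Roichman~\cite{AR} call a set of permutations {\em fine} if a certain signed
count of its descent sets is a character of the symmetric group.
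They proved that this happens exactly when the quasi-symmetric function of the set is
symmetric and Schur positive, and asked which sets have this property~\cite[\S 9.1]{AR}.

We consider their question for sets which are convex in the weak order.
These are the sets of linear extensions of labeled posets~\cite{BW}.
The expected answer is an old conjecture of Stanley, according to which the only
examples come from skew Young diagrams.

We analyze the smallest possible counterexamples.
The main tool is the top coefficient of the generating function in a single variable,
computed with that variable placed in the middle of the alphabet.
It forces a smallest counterexample to have rows and columns, like a diagram, and
leaves only two local ways in which they can fail to fit together.

\subsection{Outline and main results}\
\medskip

Section~\ref{section:prelim} fixes notation.
Sections~\ref{section:identity} and~\ref{section:critical} determine the structure of
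smallest counterexamples, and Section~\ref{section:forests} treats forests by a
separate method.
Applications are given in Section~\ref{section:applications}, and
Section~\ref{section:context} describes what remains open.

\subsubsection{Open crosses}\
\medskip

Let $P$ be a labeled poset and $K_P$ the generating function of $P$-partitions.
We write $u \to v$ if $v$ covers $u$ and has a larger label, and $u \dn v$ if $v$ covers $u$
and has a smaller label.
The poset is {\em skew} if these two relations are those of horizontal and vertical
adjacency in a skew diagram. In that case $K_P$ is a skew Schur function.

\begin{conjecture}\label{c.Stanley}{\rm (Stanley~\cite{St72})}
If $K_P$ is symmetric then $P$ is skew.
\end{conjecture}

The naturally labeled case is due to Stanley; see~\cite{LW} for a recent proof.
Malvenuto~\cite{Mal} proved the conclusion when the linear extensions of $P$ form a union of
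Knuth classes.
Computations of Stembridge and McNamara confirm the conjecture for posets with at most
eight elements~\cite{McN}.

\begin{defn}\label{d.cross}
A {\em cross} consists of five elements with
\[
a \to b \to r \qquad\text{and}\qquad u \dn b \dn c .
\]
It is {\em open of type I} if the interval $[a,c]$ equals $\{a,b,c\}$, and
{\em open of type II} if the interval $[u,r]$ equals $\{u,b,r\}$.
\end{defn}

A skew diagram has no open crosses.

\begin{theorem}\label{main1} (Theorem~\ref{t.critical} below)\\
If $K_P$ is symmetric and $P$ is not skew, then $P$ contains an open cross of type I
and an open cross of type II (possibly the same cross).
\end{theorem}

\subsubsection{Forests and other classes}\
\medskip

A different argument gives the following.

\begin{theorem}\label{main2} (Theorem~\ref{t.forest} below)\\
If $K_P$ is symmetric and the Hasse diagram of $P$ is a forest, then $P$ is a disjoint
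union of ribbons.
\end{theorem}

Together, the two methods yield our main application.

\begin{theorem}\label{main3}
Conjecture~\ref{c.Stanley} holds for every labeled poset $P$ satisfying at least one of the
following conditions.
\begin{itemize}
\item[$(i)$]
No element has both two upper covers and two lower covers.
This includes all posets whose Hasse diagram has maximal degree at most $3$.
\item[$(ii)$]
No interval has exactly three elements.
This includes all convex subposets of Eulerian posets and of geometric lattices.
\item[$(iii)$]
There is no chain $a \to b \dn c$, or there is no chain $a \dn b \to c$.
This includes all natural labelings, and the generalized ribbons of~\cite{LW}.
\item[$(iv)$]
$P$ is series-parallel.
\item[$(v)$]
The Hasse diagram of $P$ is a forest.
\item[$(vi)$]
$P$ has at most ten elements.
\end{itemize}
In each of these cases, the set of linear extensions of $P$ is fine if and only if $P$ is skew.
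\end{theorem}

The proof, given in Section~\ref{section:applications}, uses no machine computation.
We have not been able to prove Conjecture~\ref{c.Stanley} in full.

\tableofcontents

\section{Preliminaries and notation}\label{section:prelim}

\subsection{Labeled posets}\label{subsection:posets}\
\medskip

A {\em labeled poset} is a finite poset $P$ with an injective labeling $\omega : P \to \ZZ$.
A cover $u \to v$ is called {\em weak}, and a cover $u \dn v$ is called {\em strict}.
Isomorphisms are required to preserve the kind of each cover.
A convex subposet inherits its covers, and their kinds, from $P$.

\begin{defn}
A {\em $P$-partition} with values in a totally ordered alphabet $X$ is a map $f : P \to X$
such that $f(u) \le f(v)$ whenever $u \to v$, and $f(u) < f(v)$ whenever $u \dn v$. Put
\[
K_P(X) := \sum_f \prod_{u \in P} f(u) .
\]
We call $P$ {\em symmetric} if $K_P$ is a symmetric function.
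\end{defn}

Let $\LL(P)$ be the set of linear extensions of $P$, read as words in the labels,
and let $F_D$ be the fundamental quasi-symmetric functions.

\begin{fact}\label{f.basic}\cite{St72, Ge}
We have $K_P = \sum_{\pi \in \LL(P)} F_{\Des(\pi)}$.
If all letters of $X$ precede all letters of $Y$, then
\begin{equation}\label{eq.coproduct}
K_P(X,Y) = \sum_{D} K_D(X) \, K_{P \setminus D}(Y),
\end{equation}
where $D$ runs over the order ideals of $P$.
\end{fact}

We shall use two involutions on labeled posets.
The {\em switch} replaces $\omega$ by $-\omega$, and thus exchanges weak and strict covers.
On $K_P$ it acts by $F_D \mapsto F_{D^c}$, which sends each Schur function to its conjugate.
The {\em dual} reverses both the order and the labels, and thus keeps the kind of each cover.
On $K_P$ it reverses the alphabet.
Hence both involutions preserve symmetry.

\subsection{Skew posets}\label{subsection:skew}\
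\medskip

A skew diagram, drawn in English notation, is ordered componentwise.
Its weak covers go one step to the right, and its strict covers go one step down.
A labeled poset isomorphic to such a diagram is {\em skew}.
The switch transposes a diagram and the dual rotates it, so both preserve skewness.

\begin{defn}
A {\em fork} is a pair of covers of the same kind with a common lower element or a common
upper element.
A {\em mixed chain} is a chain $a \to b \dn c$ ({\em type I}) or $a \dn b \to c$
({\em type II}); its {\em center} is $b$.
Two mixed chains of different types with the same ends form a {\em square}.
A mixed chain which lies in no square is {\em open}.
\end{defn}

The switch and the dual each exchange the two types of mixed chains.
The next lemma is a form of the characterization of skew posets by forbidden subposets,
which is due to Malvenuto~\cite{Mal}; see also~\cite{McN}.

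\begin{lemma}\label{t.skew}
A labeled poset is skew if and only if it has no forks and no open chains.
\end{lemma}

\begin{proof}
Necessity is clear. Assume that there are no forks and no open chains.
The weak covers then partition $P$ into chains, which we call rows.
Suppose that $a \dn c$, with $a$ in row $\rho$ and $c$ in row $\rho'$.
Completing squares, we can slide this cover to the left until it reaches the first
element of $\rho$, and to the right until it reaches the last element of $\rho'$.
Since there are no forks, each of $\rho$ and $\rho'$ determines the other, and the strict covers
between them match an initial segment of $\rho$ with a final segment of $\rho'$.
The first element of $\rho'$ has a smaller label than the first element of $\rho$, so the rows
cannot follow each other cyclically. Thus they form a skew diagram.
\end{proof}

\section{An extremal identity}\label{section:identity}

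\subsection{Flat sets}\
\medskip

\begin{defn}
Write $u \prec v$ if some saturated chain from $u$ to $v$ contains a strict cover.
A subset of $P$ is {\em flat} if it is an antichain for $\prec$.
Let $I$ and $F$ be the sets of $\prec$-minimal and $\prec$-maximal elements of $P$, and put
\[
P^+ := P \setminus I, \qquad P^- := P \setminus F .
\]
\end{defn}

If $u' \le u \prec v \le v'$ then $u' \prec v'$.
It follows that $I$ is an order ideal, that $F$ is an order filter, and that the convex hull of a
flat set is flat.
The fibers of a $P$-partition are flat.

Let $A$ be a flat set of maximal size. Then $A$ is convex, and every other element
belongs to exactly one of the sets
\[
L(A) := \{u : u \prec v \text{ for some } v \in A\}, \qquad
U(A) := \{u : v \prec u \text{ for some } v \in A\} .
\]
The first is an order ideal and the second is an order filter.

\begin{proposition}\label{t.identity}
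Let $P$ be nonempty and symmetric, and let $k$ be the maximal size of a flat set.
Then $|I| = |F| = k$, the posets $P^+$ and $P^-$ are symmetric, and
\begin{equation}\label{eq.identity}
\sum_{A \text{ \rm flat},\ |A| = k} K_{L(A)}(X) \, K_{U(A)}(Y)
= K_{P^+}(X,Y) = K_{P^-}(X,Y) .
\end{equation}
\end{proposition}

\begin{proof}
Single out a variable $z$ and write $K_P = \sum_j z^j g_j$.
By symmetry, the $g_j$ are symmetric functions of the remaining variables, and do not
depend on the position of $z$ in the alphabet.
We compute the top nonzero coefficient in three ways.

If $z$ comes first, then $f^{-1}(z)$ is a flat order ideal and so lies in $I$.
Thus the top term is $z^{|I|} K_{P^+}$.
If $z$ comes last, the top term is likewise $z^{|F|} K_{P^-}$.

Finally, place $z$ between two infinite alphabets $X$ and $Y$.
The set $f^{-1}(z)$ is flat, so has at most $k$ elements.
If $A$ is flat of size $k$, then a $P$-partition with $f^{-1}(z) = A$ is the same as a pair
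consisting of an $L(A)$-partition with values in $X$ and a $U(A)$-partition with values in $Y$.
Thus the top term is $z^k$ times the left side of~\eqref{eq.identity}.
\end{proof}

Extracting extreme monomials at one end of the alphabet is a standard device;
compare the jump sequences of~\cite{MW}.
What we need here is the comparison with the middle position.

\subsection{The skew case}\
\medskip

\begin{lemma}\label{t.columns_unique}
Let $Q$ be a skew diagram with $m$ columns.
Then $K_Q$ has degree $m$ in each variable, and the only partition of $Q$ into $m$ chains
for $\prec$ is the partition into columns.
\end{lemma}

\begin{proof}
The $\prec$-minimal cells are the top cells of the columns, and the $\prec$-maximal cells
are the bottom cells. This gives the first claim.

Both sets are flat of size $m$. Hence, in a partition into $m$ chains, every chain starts at a
top cell and ends at a bottom cell.
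The column index weakly increases along each chain, and its sum over the starting cells
equals its sum over the ending cells. It is therefore constant on each chain.
\end{proof}

\section{Critical posets}\label{section:critical}

\begin{defn}
A labeled poset is {\em critical} if it is symmetric and not skew, while all its proper convex
symmetric subposets are skew.
\end{defn}

Every counterexample to Conjecture~\ref{c.Stanley} has a critical convex subposet.
The switch and the dual preserve criticality.

Throughout this section $P$ is critical.
Let $I'$ and $F'$ be the sets which play the roles of $I$ and $F$ for the switch of $P$.
Proposition~\ref{t.identity} gives the following.

\begin{observation}\label{t.four}
The order filters $P \setminus I$ and $P \setminus I'$ are skew, and so are the order ideals
$P \setminus F$ and $P \setminus F'$.
Moreover, $I \cap I'$ is the set of minimal elements of $P$, and $F \cap F'$ is the set
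of maximal elements.
\end{observation}

\subsection{Two skew orders on one set}\label{subsection:two_orders}\
\medskip

Let $S$ be a set of top cells of $P^+$, and let $N(S)$ be the set of $u \in I$ with $u \prec v$
for some $v \in S$.
Then $S \cup (I \setminus N(S))$ is flat, so $|N(S)| \ge |S|$ by Proposition~\ref{t.identity}.
By Hall's theorem, we can attach a different element of $I$ in front of each column
of $P^+$. Adding the unused elements of $I$ as singletons, we obtain a partition of $P$ into
$k$ chains
\[
C_i(1) \prec C_i(2) \prec \dots \prec C_i(n_i) \qquad (1 \le i \le k).
\]

The first elements of these chains form $I$.
Since $F$ is flat of size $k$, their last elements form $F$.
The diagrams $P^+$ and $P^-$ have the same number of columns, because $K_{P^+} = K_{P^-}$.
By Lemma~\ref{t.columns_unique}, deleting the last element of each chain therefore leaves
the columns of $P^-$.

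We can thus transport both diagrams to the set
\[
R := \{(i,p) : 1 \le p < n_i\} .
\]
Let $R^-$ be the labeled poset obtained by identifying $(i,p)$ with $C_i(p) \in P^-$, and let
$R^+$ be the one obtained by identifying $(i,p)$ with $C_i(p+1) \in P^+$.
They are skew diagrams with the same columns.
For a convex subset $D$ of $R^\pm$, write $K^\pm_D$ for its generating function.

A flat set $A$ of size $k$ contains one element $C_i(t_i+1)$ of each chain. Put
\[
D(A) := \{(i,p) \in R : p \le t_i\} ,
\]
and let $\AAA$ be the family of all sets $D(A)$.
Then $L(A)$ is $D(A)$ with the order of $R^-$, and $U(A)$ is $R \setminus D(A)$ with the order
of $R^+$. In particular, every member of $\AAA$ is an order ideal of both $R^-$ and $R^+$.
Identity~\eqref{eq.identity} now reads
\begin{equation}\label{eq.reduced}
\sum_{D \in \AAA} K^-_D(X) \, K^+_{R \setminus D}(Y)
= \sum_{D \text{ ideal of } R^\pm} K^\pm_D(X) \, K^\pm_{R \setminus D}(Y) ,
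\end{equation}
for either choice of sign on the right.

\begin{lemma}\label{t.tops}
Every order ideal of $R^+$ which consists of top cells belongs to $\AAA$.
\end{lemma}

\begin{proof}
Take the sign $+$ in~\eqref{eq.reduced}, and let $X$ consist of one variable $x$.
For an order ideal $D$ of either diagram, $K^\pm_D(x)$ equals $x^{|D|}$ if $D$ consists of top cells,
and vanishes otherwise.
The left side of~\eqref{eq.reduced} is therefore a subsum of the right side.
All the terms $K^+_{R \setminus D}(Y)$ are nonzero and have nonnegative coefficients,
so no term can be missing.
\end{proof}

\subsection{Rows and columns}\label{subsection:rows_columns}\
\medskip

\begin{lemma}\label{t.second}
If $n_j \ge 2$, then $C_j(1) \dn C_j(2)$, and $C_j(2)$ has no other strict lower cover.
Dually, $C_j(n_j - 1)$ has no strict upper cover other than $C_j(n_j)$.
\end{lemma}

\begin{proof}
Put $u := C_j(1)$ and $v := C_j(2)$.
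The order ideal $D$ of $R^+$ generated by $(j,1)$ consists of top cells.
By Lemma~\ref{t.tops} there are flat sets $A$ and $A'$ with $D(A) = D$ and
$D(A') = D \setminus \{(j,1)\}$. Then $v \in A$, $u \in A'$, and
\[
P = L(A') \sqcup (A \cap A') \sqcup \{u,v\} \sqcup U(A) .
\]

Choose a saturated chain from $u$ to $v$ which contains a strict cover, and suppose that it
has an interior element $b$.
Since $b > u$, it does not lie in the order ideal $L(A')$.
Since $b < v$, it does not lie in the order filter $U(A)$.
So $b \in A \cap A'$. But $u \prec b$ or $b \prec v$, which contradicts flatness.
Hence $u \dn v$.

Now let $w \dn v$ with $w \ne u$.
As $v$ is a top cell of $P^+$, we have $w = C_i(1)$ for some $i \ne j$.
Since $w \prec v$, we have $w \notin A$, that is, $(i,1) \in D$.
Then $w < C_i(2) < v$, so $v$ does not cover $w$, a contradiction.

The last claim follows by applying the first to the dual of $P$, with the same chains.
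\end{proof}

Thus each $C_i$ is a saturated chain of strict covers. We call these chains the
{\em columns} of $P$.
Applying the same construction to the switch of $P$, we obtain a partition into saturated
chains of weak covers, the {\em rows} of $P$.
Their first elements form $I'$, and their last elements form $F'$.
A cover which lies in no row and in no column is called {\em stray}.

\begin{lemma}\label{t.stray}
A stray cover joins a minimal element of $P$ to a maximal element.
If it is strict, it goes from the first element of one column to the last element of another,
and both columns have at least three elements. The same holds for weak stray covers and rows.
\end{lemma}

\begin{proof}
By switching, it suffices to consider a stray cover $w \dn v$.
It lies in neither $P^+$ nor $P^-$, so $w \in I$ and $v \in F$.
Thus $w$ is first in its column and $v$ is last in a different one.
As $w \prec v$, both columns have at least two elements, and by Lemma~\ref{t.second} they have at
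least three.

The cover $w \dn v$ forms a fork with the cover from $w$ to its column successor.
This fork cannot lie in the skew filter $P \setminus I'$. Hence $w \in I'$, and $w$ is minimal.
Dually, $v$ is maximal.
\end{proof}

In particular, a saturated chain with at least three elements contains no stray cover.

\subsection{Open chains}\label{subsection:open}\
\medskip

\begin{lemma}\label{t.open_interval}
An open chain joins a minimal element to a maximal element, and is an interval of $P$.
\end{lemma}

\begin{proof}
An open chain lies in none of the four skew posets of Observation~\ref{t.four}.
So its lower end is in $I \cap I'$ and its upper end is in $F \cap F'$.

For the second claim we may assume that the chain is $a \to b \dn c$.
Suppose that $\gamma$ is another saturated chain from $a$ to $c$.
It avoids $b$ and has no stray covers.
Since $b$ is the row successor of $a$ and the column predecessor of $c$, the chain $\gamma$ begins
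with a strict cover and ends with a weak one.
If it has three elements, we have a square, which is impossible.

So $\gamma$ has at least four elements.
By the first claim, no three consecutive elements of such a chain form an open chain.
We may therefore repeatedly replace a type II chain in $\gamma$ by a type I chain, until all
weak covers precede all strict ones.
The result has at least four elements and begins with $a \to b$.
This is impossible, since $c$ covers $b$.
\end{proof}

\begin{lemma}\label{t.four_covers}
The center of an open chain has an upper cover and a lower cover of each kind.
\end{lemma}

\begin{proof}
Consider an open chain $a \to b \dn c$. We first show that $b$ has a strict lower cover.

If not, the column of $b$ is $C_j = \{b,c\}$.
We have $a = C_i(1)$ for some $i \ne j$, and $n_i \ge 2$ because $a \prec c$.
The cover $a \to b$ says that $(i,1) < (j,1)$ in $R^-$.
By Lemma~\ref{t.tops}, the order ideal of $R^+$ generated by $(j,1)$ is also an order ideal
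of $R^-$, so it contains $(i,1)$.
Hence $a < C_i(2) < c$, which contradicts Lemma~\ref{t.open_interval}.

The composition of the switch and the dual preserves type I, and turns strict lower covers
into weak upper covers. So $b$ has a weak upper cover as well.
Type II follows by switching.
\end{proof}

\subsection{A proof of Theorem~\ref{main1}}\
\medskip

\begin{theorem}\label{t.critical}
A critical poset has equally many open chains of the two types, and at least one of each.
Every open chain is part of an open cross of the same type.
\end{theorem}

\begin{proof}
The last claim is Lemmas~\ref{t.open_interval} and~\ref{t.four_covers}.

Mixed chains contain no stray covers. Hence the type I chains
\[
C_i(p) \to C_j(q) \dn C_j(q+1)
\]
correspond bijectively to the weak covers $(i,p) \to (j,q)$ of $R^-$, and the type II chains
\[
C_i(p) \dn C_i(p+1) \to C_j(q+1)
\]
correspond bijectively to the weak covers $(i,p) \to (j,q)$ of $R^+$.
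Squares correspond to the weak covers common to both.

The number of weak covers in a skew diagram is the number of cells minus the number of rows.
The number of rows is determined by the generating function, by
Lemma~\ref{t.columns_unique} applied to the transposed diagram.
Thus $R^-$ and $R^+$ have equally many weak covers, and the numbers of open chains of the
two types agree.

Suppose that both numbers are zero.
Then $R^-$ and $R^+$ have the same covers, and we denote both by $R$.
The left side of~\eqref{eq.reduced} is now a subsum of the right side, so $\AAA$ consists of all
the order ideals of $R$.

Assume that $C_i(1) \dn C_j(n_j)$ is a stray cover.
Let $D(A)$ be the order ideal generated by $(j, n_j - 1)$.
Then $A$ contains $C_j(n_j)$, so it does not contain $C_i(1)$.
Therefore $(i,1) \in D(A)$, which gives
\[
C_i(1) < C_j(n_j - 1) < C_j(n_j),
\]
a contradiction.

So there are no strict stray covers and, by switching, no weak ones.
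Then $P$ has no forks and no open chains.
By Lemma~\ref{t.skew} it is skew, contrary to assumption.
\end{proof}

An open cross of a convex subposet is an open cross of the whole poset, so
Theorem~\ref{main1} follows.

\section{Forests}\label{section:forests}

In this section we work modulo products.
Let $\QSym$ be the Hopf algebra of quasi-symmetric functions over the rationals, with
augmentation ideal $\mm$, and let $\Sym$ be the subalgebra of symmetric functions.

\subsection{Infinitesimal characters}\
\medskip

Linear functionals on $\QSym$ are multiplied by convolution, using the
coproduct~\eqref{eq.coproduct}.
An {\em infinitesimal character} is a functional which vanishes on the constants and on $\mm^2$.
It vanishes on $K_Q$ whenever $Q$ is disconnected.
The commutator of two infinitesimal characters is again one, and it also vanishes on $\Sym$,
since $\Sym$ is cocommutative.

Let $\zeta_t$ be the character given by evaluation at a single variable $t$.
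The convolution inverse of $\zeta_1$ takes the value $(-1)^n$ on the function $F_{[n-1]}$ of
degree $n$, and vanishes on the other fundamental functions of that degree.
The character $\zeta_1^{-1} * \zeta_t$ is the counit at $t = 1$, so its derivative at $t = 1$ is an
infinitesimal character. Let $\psi_n$ be its component of degree $n$.

Call a labeled poset {\em natural} if all its covers are weak.
If $Q$ is natural, with $n$ elements of which $m$ are minimal, then
\[
(\zeta_1^{-1} * \zeta_t)(K_Q) = \sum_{j} (-1)^j \binom{m}{j} t^{n-j} = t^{n-m}(t-1)^m .
\]
Hence
\begin{equation}\label{eq.psi}
\psi_n(K_Q) =
\begin{cases}
1, & \text{if $Q$ has a unique minimal element;}\\
0, & \text{otherwise.}
\end{cases}
\end{equation}

\begin{remark}
One has $\psi_n(F_D) = (-1)^{|D|}$ if $D$ is an initial segment of $[n-1]$, and $\psi_n(F_D) = 0$
otherwise. The function $\chi^\BBB(\mu)$ of~\cite{AR} is thus the value of
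$\psi_{\mu_1} * \cdots * \psi_{\mu_t}$ on the quasi-symmetric function of $\BBB$.
\end{remark}

Formula~\eqref{eq.psi} is used by Liu and Weselcouch~\cite{LW} to prove that $K_Q$ is
irreducible for connected natural $Q$. The following lemma is a variant of their argument.

\begin{lemma}\label{t.linear}
Let $T$ be a connected natural poset with $K_T \in \Sym + \,\mm^2$.
Then $T$ has a unique minimal element and a unique maximal element.
\end{lemma}

\begin{proof}
Suppose that $T$ has $s \ge 2$ minimal elements.
For an ordering $m_1, \dots, m_s$ of them, let $G_j$ be the order filter generated by
$m_1, \dots, m_j$.
Since $T$ is connected, there are orderings for which every $G_j$ is connected.
Among these, choose one for which $(|G_1|, \dots, |G_s|)$ is lexicographically largest.
Denote this sequence by $(g_1, \dots, g_s)$, and define
\[
\theta_1 := \psi_{g_1}, \qquad
\theta_j := \psi_{g_j - g_{j-1}} * \theta_{j-1} - \theta_{j-1} * \psi_{g_j - g_{j-1}} .
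\]
Then $\theta_s$ vanishes on $\Sym + \,\mm^2$. We show that $\theta_s(K_T) > 0$.

Each $\theta_j$ vanishes on disconnected posets.
By~\eqref{eq.psi}, $\theta_s(K_T)$ is therefore a signed count of the sequences
\[
\emptyset = S_0 \subset S_1 \subset \dots \subset S_s = T
\]
with the following properties.
Each $S_j$ with $j \ge 1$ is connected of size $g_j$.
Each block $B_j := S_j \setminus S_{j-1}$ has a unique minimal element, and is an order ideal or
an order filter of $S_j$.
The sign is $-1$ raised to the number of $j \ge 2$ for which $B_j$ is a filter.

In such a sequence the minimal elements of $T$ lie in distinct blocks, so they are the
minima of the blocks. This defines an ordering of them.
The corresponding filters $G_j$ contain $S_j$ and are connected.
By the lexicographic maximality, $G_j = S_j$ for all $j$.
Hence $B_j$ is an order ideal of $S_j$. For $j \ge 2$ it is not also a filter, since $S_j$ is connected.
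So all signs are positive, and the chosen ordering contributes a term.

This contradiction shows that $s = 1$. The claim about maximal elements follows by duality.
\end{proof}

\subsection{A proof of Theorem~\ref{main2}}\
\medskip

\begin{fact}\label{f.free}\cite{MR}
$\QSym$ is a polynomial algebra with a free generating set which contains the power sums.
In particular, if a nonzero product of quasi-symmetric functions is symmetric, then so is each
factor.
\end{fact}

\begin{theorem}\label{t.forest}
A symmetric labeled poset whose Hasse diagram is a forest is a disjoint union of ribbons.
\end{theorem}

\begin{proof}
By Fact~\ref{f.free} we may assume that the Hasse diagram of $P$ is a tree.
For each strict cover $u \dn v$, write the indicator of $f(u) < f(v)$ as $1$ minus the indicator
of $f(v) \le f(u)$, and expand.
A term in which some edge has disappeared belongs to $\mm^2$. Hence
\[
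K_P \equiv \pm K_T \pmod{\mm^2},
\]
where $T$ is the natural poset obtained by directing each edge of the tree towards its larger
label.

By Lemma~\ref{t.linear}, this directed tree has one source and one sink, so it is a directed path.
Thus the Hasse diagram of $P$ is a path along which the labels increase.
Each step along it goes one cell to the right or one cell up, so $P$ is a ribbon.
\end{proof}

\section{Applications}\label{section:applications}

\subsection{The neighborhood of a center}\label{subsection:neighborhood}\
\medskip

Let $b$ be the center of an open chain in a critical poset.
By Lemmas~\ref{t.stray} and~\ref{t.four_covers}, it lies in a unique cross
$a \to b \to r$, $u \dn b \dn c$, and none of these covers is stray.

Since $a \prec c$, the element $a$ is not last in its column. Let $a'$ be its column successor.
For similar reasons $c$ has a row predecessor $c'$, the element $u$ has a row successor $u'$,
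and $r$ has a column predecessor $r'$:
\[
a \dn a', \qquad c' \to c, \qquad u \to u', \qquad r' \dn r .
\]

\begin{observation}\label{t.labels}
The labels of $a, c, a', c'$ are smaller than that of $b$, and the labels of $u, r, u', r'$ are
larger. The only possible coincidences among these elements are $a' = c'$, which occurs exactly
when $a \to b \dn c$ is not open, and $u' = r'$, which occurs exactly when $u \dn b \to r$ is not open.
\end{observation}

\subsection{Small posets}\label{subsection:small}\
\medskip

\begin{lemma}\label{t.two_centers}
Suppose that a critical poset has an open chain of type I with center $b_1$, and an open chain
of type II with center $b_2 \ne b_1$. Then it has at least eleven elements.
\end{lemma}

\begin{proof}
We use the above notation, with subscripts.

First assume that $\omega(b_1) < \omega(b_2)$. The ten elements
\[
a_1, c_1, a_1', c_1', \quad b_1, \quad b_2, \quad u_2, r_2, u_2', r_2'
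\]
are distinct. If there are no others, then $u_1$ and $r_1$ are among the last five.
The column successor of $u_1$ is $b_1$, which forces $u_1 \in \{b_2, u_2'\}$.
The row predecessor of $r_1$ is $b_1$, which forces $r_1 \in \{b_2, r_2'\}$.
So $u_2 < u_1 < b_1 < r_1 < r_2$, contradicting Lemma~\ref{t.open_interval}.

Now assume that $\omega(b_2) < \omega(b_1)$. The eight elements
\[
a_2, c_2, a_2', \quad b_2, \quad b_1, \quad u_1, r_1, u_1'
\]
are distinct.
The element $a_1$ is minimal and has row successor $b_1$, so it is none of the first four.
The element $c_1$ is maximal and has column predecessor $b_1$, so it is none of them either.
By their labels, $a_1$ and $c_1$ are not among the last four.
By switching, $u_2$ and $r_2$ are also not on the list.

Of these four elements, $a_1$ and $u_2$ are minimal but not maximal, and $c_1$ and $r_2$ are maximal.
We cannot have both $a_1 = u_2$ and $c_1 = r_2$, since that would give a square.
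So at least three of them are distinct.
\end{proof}

\begin{proposition}\label{t.ten}
A critical poset has at least eleven elements.
\end{proposition}

\begin{proof}
Let $P$ be critical with at most ten elements.
By Theorem~\ref{t.critical} and Lemma~\ref{t.two_centers}, there are exactly two open chains, and they
have a common center $b$.
The nine elements of Subsection~\ref{subsection:neighborhood} are then distinct, and there is at
most one further element $x$.

We claim that $P$ has no square.
A square containing the minimal element $a$ would contain the open chain $a \to b \dn c$.
So, using the switch and the dual, a square avoids $a, c, u, r$, and hence also $b$.
The element $a'$ has no weak upper cover, since otherwise we would get a mixed chain from $a$
with center $a'$, and this chain would have to lie in a square.
As its column predecessor is $a$, the element $a'$ can occur in a square only as the center of the
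type I chain.
The same holds for $c'$, by composing the switch and the dual.
So a square contains at most one of $a', c'$, and likewise at most one of $u', r'$.
It then has at most three elements, which is absurd.

It follows that $b$ is the center of every mixed chain.
Consider the graph of non-stray covers.
In a cycle of this graph, the elements with the largest and the smallest label would be two
different centers of mixed chains. So the graph is a forest.
By Theorem~\ref{t.forest}, $P$ must therefore have a stray cover.
By switching we may take it to be strict.

By Lemma~\ref{t.stray}, there is a column of length at least three other than $\{u,b,c\}$.
Since the non-stray covers form a forest, this column is $a \dn a' \dn x$ or $x \dn r' \dn r$.
By duality we may assume the former. Then
\[
P^+ = \{b,c,r\} \sqcup \{a',x\}, \qquad P^- = \{a,a',u,b\} \sqcup \{r'\},
\]
as disjoint unions of posets.
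They have $20$ and $25$ linear extensions, respectively.
This contradicts $K_{P^+} = K_{P^-}$.
\end{proof}

\subsection{A proof of Theorem~\ref{main3}}\
\medskip

All six conditions pass to convex subposets, so it suffices to show that a critical poset
satisfies none of them.

For $(i)$, $(ii)$ and $(iii)$ this follows from Theorem~\ref{t.critical}.
For $(v)$ it is Theorem~\ref{t.forest}, and for $(vi)$ it is Proposition~\ref{t.ten}.

For $(iv)$, recall that a series-parallel poset has no induced four-element zigzag.
Take an open chain $a \to b \dn c$, and let $a'$ and $c'$ be as in
Subsection~\ref{subsection:neighborhood}.
By Lemma~\ref{t.open_interval}, $a'$ is incomparable with $c$, the element $c'$ is incomparable
with $a$, and $a' \not\le c'$.
If $c' \not< a'$, then $a' > a < c > c'$ is an induced zigzag.
If $c' < a'$, then $b > a < a' > c'$ is one.

Finally, by~\cite[Theorem 1.5]{AR} and Fact~\ref{f.basic}, the set $\LL(P)$ is fine if and only if
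$K_P$ is symmetric and Schur positive.
Skew Schur functions are Schur positive, which proves the last statement.
\qed

\section{The conjecture in context}\label{section:context}

By the results above, a counterexample to Conjecture~\ref{c.Stanley} has at least eleven elements,
open crosses of both types, and a cycle in its Hasse diagram.
Identity~\eqref{eq.identity} cannot exclude the open crosses by itself, because the effects of the
two types can cancel exactly.

\begin{example}
Let $P$ consist of the nine elements of Subsection~\ref{subsection:neighborhood}, with only the
eight covers listed there.
Both $P^+$ and $P^-$ are skew, with generating function $e_1^2 e_2 - e_1 e_3$.
The left side of~\eqref{eq.identity} is obtained from $(e_1^2 e_2)(X,Y)$ by subtracting
\[
e_1(X,Y) \bigl( e_3(X) + e_2(X) e_1(Y) \bigr)
\]
for the open chain of type I, and
\[
e_1(X,Y) \bigl( e_1(X) e_2(Y) + e_3(Y) \bigr)
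\]
for the open chain of type II.
These two terms add up to $(e_1 e_3)(X,Y)$, so~\eqref{eq.identity} holds.
The poset is isomorphic to its switch, so the switched identity holds as well.
Nevertheless $P$ is not symmetric, by Theorem~\ref{t.forest}.
\end{example}

The labeling is essential to the problem.
If covers may be declared weak or strict arbitrarily, then cylindric diagrams are symmetric, and
McNamara~\cite{McN} found further symmetric examples.
In Section~\ref{section:critical} the labeling enters through Lemma~\ref{t.skew} and through the
fact that the switch preserves symmetry.

One natural case that we have not reached is that of intervals in the weak order.
There the conjecture is related to the study of $0$-Hecke modules~\cite{KLO}.

\begin{question}
Can a critical poset have a weak order interval as its set of linear extensions?
\end{question}

\end{document}
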